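\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\cst}{\ifmmode\mathrm{C}^*\else{$\mathrm{C}^*$}\fi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathds{1}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\cou}{\boldsymbol{e}}
\newcommand{\is}[2]{\langle#1\,|\,#2\rangle}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
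\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\title{Almost quantum automorphisms of finite quantum groups are almost classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kasprzak, So\l{}tan and Woronowicz says that a finite quantum group has only classical automorphisms. We prove that this rigidity is uniformly stable. If a quantum family of maps between two finite quantum groups, indexed by any tracial von Neumann algebra, respects the comultiplications up to an error $\delta$ in the normalized Hilbert--Schmidt norm, then it lies within $C\delta$ of a classical family of homomorphisms. The constant $C$ depends neither on the quantum groups nor on the indexing algebra, and the linear rate is optimal. The proof uses approximate bicharacters. For ordinary groups it gives quantum soundness of the homomorphism test with a constant independent of both groups.
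\end{abstract}

\maketitle

\section{Finite quantum groups and associated bicharacters}

A rigidity theorem can be read in two ways. The algebraic reading says that certain relations force commutativity. The metric reading says that operators which nearly satisfy the relations are near a commuting solution. For the quantum automorphism group of a finite quantum group, introduced in \cite{bhss}, the algebraic statement is \cite[Corollary 3.3]{ksw}. It was extended to quantum families of homomorphisms of locally compact quantum groups and of Hopf algebras in \cite{bk}, reproved graphically in \cite{bghp}, and extended to Hopf algebras in symmetric monoidal categories in \cite{chir}. All these results assume that the relations hold exactly. Approximate \emph{representations} have been studied for groups in \cite{gh,dot} and, in the operator norm, for quantum groups in \cite{bms}, but there only one multiplicative relation has to be corrected. Here we prove the metric statement, which requires correcting two relations at once and producing a commutative algebra.

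Throughout, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\leq CY$ with a \emph{universal} constant $C$. The norm $\|\cdot\|$ is the $2$-norm of the relevant trace, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_\infty$ is the operator norm.

A \emph{finite quantum group} is a finite-dimensional \cst-algebra $A$ with a Hopf $*$-algebra structure $(\Delta,\cou,S)$. Its Haar state $\h$ is a faithful trace and $S$ is an involutive $*$-antiautomorphism. The entrywise adjoint of a unitary corepresentation matrix is again unitary (\cite{vd,wor}). Let $t$ be a positive multiple of $\h$, put $\is{a}{b}=t(a^*b)$, and define
\[
a\star b=\Delta^\dagger(a\tens b),\qquad a^\sharp=S(a^*),
\]
where $\dagger$ is the Hilbert space adjoint. If $u^\pi$ are the irreducible unitary corepresentations and $n_\pi$ their dimensions, the elements $n_\pi u^\pi_{ij}/t(\I)$ are matrix units for $(\star,\sharp)$. Thus $\hh{A}=(A,\star,\sharp)$ is a \cst-algebra, $t$ is a character of $\hh A$, and $\cou$ is a trace on $\hh{A}$ with $\cou(a^\sharp\star b)=\is{a}{b}$. For $t=\h$ this trace takes integer values on projections. With the adjoint of the multiplication of $A$ as comultiplication, $\hh{A}$ is again a finite quantum group, and the same construction applied to $(\hh{A},\cou)$ returns $(A,t)$. We shall use the following facts, together with their duals.
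\begin{itemize}
\item[(F1)] The map $\sharp$ is an isometric antilinear $*$-automorphism of $A$. The positive cone of $A$ is closed under $\star$, since $\Delta^\dagger$ is a positive map.
\item[(F2)] If $a=a^*$, the norm of $a$ in $\hh{A}$ is at most $t(|a|)$. Indeed, for $a\geq0$ the adjoint of $a\star(\cdot)$ is $(t(a\,\cdot)\tens\id)\Delta$, which is $t(a)$ times a unital completely positive trace preserving map.
\item[(F3)] If $x$ is positive in $\hh{A}$ and $\cou(x)=1$, then $x=V_{00}$ for some unitary corepresentation matrix $(V_{kl})$. To see this, diagonalize $x$ in each block of $\hh{A}$ and take a direct sum.
\end{itemize}

Let $A,B$ be finite quantum groups with their Haar states and put $N=A\tens B$. A \emph{bicharacter} is a unitary $\chi\in N$ with $(\Delta\tens\id)\chi=\chi_{13}\chi_{23}$ and $(\id\tens\Delta)\chi=\chi_{12}\chi_{13}$. Let $M$ be a von Neumann algebra with a faithful normal finite trace $\tau$, not necessarily normalized. In tensor products the leg of $M$ comes last and is not numbered. The \emph{defect} of a unitary $U\in N\tens M$ is
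\[
\delta(U)=\|(\Delta\tens\id)U-U_{13}U_{23}\|+\|(\id\tens\Delta)U-U_{12}U_{13}\|.
\]
We call $U$ \emph{classical} if $U=\sum_\chi\chi\tens p_\chi$, where $\chi$ runs over the bicharacters and the $p_\chi\in M$ are projections with sum $\I$. Let $\dist(U)$ be the distance from $U$ to the classical unitaries. These have defect zero, so $\delta(U)\leq6\dist(U)$. Our main result, Theorem \ref{main}, is the converse:
\[
\dist(U)\lesssim\delta(U).
\]

The starting point is the argument of \cite[Theorem 3.1]{ksw}, with the errors retained.

\begin{lemma}\label{comm}
In $A\tens A\tens B\tens B\tens M$ we have $\|U_{13}U_{24}-U_{24}U_{13}\|\leq3\delta(U)$.
\end{lemma}

\begin{proof}
Expanding $(\Delta\tens\Delta)U$ in the two possible orders shows that $U_{13}U_{14}U_{23}U_{24}$ and $U_{13}U_{23}U_{14}U_{24}$ differ by at most $3\delta(U)$. Cancel the outer unitaries and exchange legs $3$ and $4$.
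\end{proof}

So the slices of $U$ almost commute on average. This falls well short of the theorem. The number of slices is unbounded, while perturbation results for almost commuting operators, such as \cite{fk}, depend on that number. Moreover the case $M=\CC$ needs a proof of its own, and we begin there.

\section{Approximate bicharacters with scalar coefficients}

For a non-zero projection $p=p^\sharp$ in a finite quantum group $(A,t)$ put
\[
\lambda(p)=1-\frac{\is{p}{p\star p}}{t(p)^2}=\frac{\|(p\tens p)\Delta(\I-p)\|^2}{t(p)^2}.
\]
For a subset of a finite group this is the probability that a product of two of its elements leaves it. The next result is a quantum version of the fact that such a set is close to a subgroup when $\lambda$ is small (cf.~\cite{four}, and \cite{qfa} for related questions on biprojections).

\begin{proposition}\label{grouplike}
There is a universal $\lambda_0>0$ such that, if $\lambda(p)\leq\lambda_0$, then there is a non-zero projection $q=q^\sharp$ with $q\star q=t(q)q$ and $\|p-q\|^2\lesssim\lambda(p)t(p)$.
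\end{proposition}

\begin{proof}
Write $n=t(p)$, $\lambda=\lambda(p)$ and $x=p\star p/n$. This element is positive both in $A$ and in $\hh{A}$, with $t(x)=n$ and $\cou(x)=1$. By (F2) and its dual, $x$ is a contraction in $A$ and $c=x/n$ is a contraction in $\hh{A}$. From $t(px)=n(1-\lambda)$ we get $\|x\|^2\geq n(1-\lambda)^2$, and so
\begin{equation}\label{xp}
t(x-x^2)\leq2\lambda n,\qquad\|x-p\|^2\leq2\lambda n.
\end{equation}

We first show that $x$ has a spectral gap in $A$. By the dual of (F1), $x^2$ is positive in $\hh{A}$. Moreover $\cou(x^2)=1$, $\cou(c\star x)=t(x^2)/n\geq1-2\lambda$ and $\cou(c\star x^2)=t(x^3)/n\geq1-4\lambda$. With $\hh\I$ the unit of $\hh A$, write
\[
x-x^2=c\star(x-x^2)+(\hh\I-c)\star x-(\hh\I-c)\star x^2.
\]
By the Cauchy--Schwarz inequality the three terms have trace norms in $\hh{A}$ at most $\|c\|\,\|x-x^2\|\leq\sqrt{2\lambda}$, $\sqrt{2\lambda}$ and $\sqrt{4\lambda}$. The dual of (F2) gives $\|x-x^2\|_\infty\lesssim\sqrt\lambda$. So for small $\lambda_0$ the spectrum of $x$ in $A$ lies in $[0,\frac14]\cup[\frac34,1]$.

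Let $p'=1_{\{x>1/2\}}$. Then $p'^\sharp=p'$ by (F1), and $\|p'-x\|_1\leq4\lambda n$ by \eqref{xp}. Hence $\|p'-p\|^2\lesssim\lambda n$ and $t(p')=(1+O(\lambda))n$. Write $x=V_{00}$ as in (F3). Then $\Delta(x)-x\tens x=\sum_{k\neq0}V_{0k}\tens V_{k0}$, and both $\sum_{k\neq0}V_{0k}V_{0k}^*$ and $\sum_{k\neq0}V_{k0}V_{k0}^*$ equal $\I-x^2$. Therefore
\[
\bigl\|(p'\tens p')(\Delta(x)-x\tens x)\bigr\|\leq\sum_{k\neq0}\|p'V_{0k}\|\,\|p'V_{k0}\|\leq t\bigl(p'(\I-x^2)\bigr)\leq8\lambda n.
\]
For $\Lambda=(p'\tens p')\Delta(\I-p')$ we have
\[
(x\tens x)\Lambda-\Lambda\Delta(x)=(p'\tens p')\bigl(x\tens x-\Delta(x)\bigr)\Delta(\I-p').
\]
By the spectral gap the left hand side has norm at least $(\frac9{16}-\frac14)\|\Lambda\|$. Thus $\lambda(p')\lesssim\lambda^2$.

For small $\lambda_0$ we can iterate $p\mapsto p'$. The iterates converge to a non-zero projection $q=q^\sharp$ with $\lambda(q)=0$ and $\|p-q\|^2\lesssim\lambda n$. Applying \eqref{xp} to $q$ gives $q\star q=t(q)q$.
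\end{proof}

\begin{proposition}\label{scalar}
For every $\eps>0$ there is $C_\eps$, depending only on $\eps$, such that every unitary $U\in A\tens B$ satisfies $\|U-\chi\|^2\leq\eps+C_\eps\delta(U)^2$ for some bicharacter $\chi$.
\end{proposition}

\begin{proof}
It suffices to find $\chi$ with $\|U-\chi\|\lesssim\delta^{1/4}$ when $\delta=\delta(U)$ is small. The Hilbert space $N$ carries two further \cst-algebra structures: the finite quantum group $L=\hh{A}\tens B$ with trace $t=\cou\tens\h$, and its dual $\hh{L}=A\tens\hh{B}$. Denote their products by $\circ_1,\circ_2$ and their involutions by $\sharp_1,\sharp_2$. Then
\[
x\circ_1y=(\Delta^\dagger\tens\id)(x_{13}y_{23}),\qquad x\circ_2y=(\id\tens\Delta^\dagger)(x_{12}y_{13}).
\]
Since $\Delta$ is an isometry, $U$ is a contraction in both $L$ and $\hh{L}$, and $\|U\circ_iU-U\|\leq\delta$. Also $\operatorname{Re}\is{U}{U\circ_iU}\geq1-\delta^2/2$. The elements $b_i=U^{\sharp_i}\circ_iU$ satisfy $\|b_i\|\leq1$ and $\is{b_i}{U}=\is{U}{U\circ_iU}$. Hence $\|b_i-U\|\leq\delta$ and $\|U^{\sharp_i}-U\|\leq2\delta$.

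Put $b=\frac12(b_1+b_1^{\sharp_2})$. This is a positive contraction in $L$, fixed by $\sharp_2$, with $\|b-U\|\lesssim\delta$. As $(\cou\tens\id)b_1=(\h\tens\id)(U^*U)=\I$, we have $(\cou\tens\id)b=\I$. Thus $t(b-b\circ_1b)=1-\|b\|^2\lesssim\delta$. The spectral projection $p=1_{\{b>1/2\}}$, taken in $L$, is fixed by $\sharp_2$ and is within $O(\delta)$ of $b$ in the trace norm of $L$. So $t(p)=1+O(\delta)$ and $\|p-U\|\lesssim\sqrt\delta$. By (F2) the norm of $p$ in $\hh{L}$ is at most $t(p)$. Comparing $\is{p}{p\circ_2p}$ with $\is{U}{U\circ_2U}$ we get $\lambda(p)\lesssim\sqrt\delta$.

Proposition \ref{grouplike} gives a projection $\chi\in L$ with $\chi\circ_2\chi=n\chi$, where $n=t(\chi)$, and $\|\chi-p\|\lesssim\delta^{1/4}$. Then $n$ is close to $1$. Since $\chi-p=\chi\circ_1(\chi-p)+(\chi-p)\circ_1p$, the projection $\chi$ is also close to $b$ in the trace norm of $L$.

The map $\cou\tens\id$ is positive and trace preserving from $L$ to $B$, and multiplicative from $\hh{L}$ to $\hh{B}$. So $y=(\cou\tens\id)\chi$ is positive and satisfies $y\star y=ny$ and $\h(y)=n$, and $\|y-\I\|_1$ is small. Hence $y/n-\I$ is an idempotent of $\hh{B}$ whose norm is less than $1$ by (F2). It must vanish, so $y=n\I$. Now $n=\cou\bigl((\id\tens\cou)\chi\bigr)$ is the trace of a projection in $\hh{A}$. It is therefore an integer, and $n=1$.

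It follows that $(\h\tens\id)(\chi^*\chi)=y=\I$. As $\chi$ is a projection in $L$,
\[
\chi=\chi^{\sharp_1}\circ_1\chi=(\h\tens\id\tens\id)\bigl(\chi_{13}^*\,(\Delta\tens\id)\chi\bigr).
\]
The Cauchy--Schwarz inequality for this conditional expectation shows that $\chi$ is a contraction in $N$. Since $\|\chi\|=1$, it is unitary. Finally $\|(\Delta\tens\id)\chi-\chi_{13}\chi_{23}\|^2=2-2\operatorname{Re}\is{\chi}{\chi\circ_1\chi}=0$, and the same holds in the second leg.
\end{proof}

\section{Almost invariant elements of von Neumann algebras}

Fix a unitary $U\in N\tens M$ and let $E$ denote the trace preserving conditional expectation onto $M$. The \emph{energy} of $x\in M$ is $\cE(x)=\|Ux-xU\|^2$. Expand $U$ in an orthonormal basis of $N$, and let $a=(a_1,\dots,a_{k_0})$ be the real and imaginary parts of the coefficients. Then
\begin{equation}\label{tuple}
\sum_ia_i^2=\I,\qquad\cE(x)=\sum_i\|[a_i,x]\|^2,\qquad\sum_i\cE(a_i)\leq9\delta(U)^2,
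\end{equation}
where the last inequality is Lemma \ref{comm}. We also have $\cE(x)=2\is{x}{\cL x}$ for
\[
\cL x=x-\sum_ia_ixa_i=x-\tfrac12E(UxU^*+U^*xU).
\]
For $T>0$ the map $J_T=(\id+T\cL)^{-1}$ is an average of powers of $\id-\cL$. It is therefore unital, completely positive, trace preserving and self-adjoint on $L^2(M)$. The Leibniz rule gives
\begin{equation}\label{leib}
\cE\Bigl(\sum_sx_sy_s\Bigr)\leq2\Bigl\|\sum_sy_s^*y_s\Bigr\|_\infty\sum_s\cE(x_s)+2\Bigl\|\sum_sx_sx_s^*\Bigr\|_\infty\sum_s\cE(y_s).
\end{equation}

For self-adjoint $x,y$ there is a positive measure $\mu$ on $\RR^2$ such that $\|\ph(x)-\psi(y)\|^2=\int|\ph(s)-\psi(s')|^2d\mu$ for all bounded Borel $\ph,\psi$. For positive $x,y$ this yields $\int_0^\infty\|1_{\{x>\theta\}}-1_{\{y>\theta\}}\|^2\,2\theta\,d\theta\leq\|x-y\|\,\|x+y\|$ (\cite{connes}). Taking $y=UxU^*$ or $y=p$, we obtain the following for self-adjoint $x$.
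\begin{itemize}
\item[(C1)] If $\ph$ is Lipschitz, then $\cE(\ph(x))\leq\mathrm{Lip}(\ph)^2\cE(x)$.
\item[(C2)] If $x\geq0$ and $0\leq c<c'$, then some $\theta\in[c,c']$ satisfies $\cE(1_{\{x>\theta\}})\leq2\|x\|\,\cE(x)^{1/2}/(c'^2-c^2)$.
\item[(C3)] If $p$ is a projection and $\theta\in[\frac14,\frac34]$, then $\|1_{\{x>\theta\}}-p\|\leq4\|x-p\|$.
\end{itemize}

We need to keep track of where in $M$ the defect is located. In $A\tens A\tens B\tens B\tens M$ put $u=U_{23}$, $v=U_{24}$ and $w=U_{13}$. Let $Z\in M$ be the sum of $E\bigl((g-g')^*(g-g')\bigr)$ over the four pairs $(g,g')$ given by
\begin{equation}\label{pairs}
\bigl(uv,((\id\tens\Delta)U)_{234}\bigr),\qquad\bigl(wu,((\Delta\tens\id)U)_{123}\bigr),\qquad(wv,vw),\qquad(w^*v,vw^*).
\end{equation}
Then $\tau(Z)\lesssim\delta(U)^2$ by Lemma \ref{comm}.

For a projection $p\in M$, choose a unitary $U_p\in N\tens pMp$ with $pUp=U_p|pUp|$, and write $\cE_p$ for its energy. Since $\|(\I-p)Up\|^2=\tau(p)-\|pUp\|^2=\cE(p)/2$, both $\|Up-U_p\|^2$ and $\|pU-U_p\|^2$ are at most $\cE(p)$. For any unitary $V\in N\tens pMp$, replacing the factors one at a time gives
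\begin{equation}\label{corner}
\delta(V)^2\lesssim\|Up-V\|^2+\tau(Zp),\qquad\text{and in particular}\qquad\delta(U_p)^2\lesssim\cE(p)+\tau(Zp).
\end{equation}
If $x_s\in pMp$ are self-adjoint and $\sum x_s^2\leq c\I$, then
\begin{equation}\label{compare}
\Bigl|\Bigl(\sum\cE(x_s)\Bigr)^{1/2}-\Bigl(\sum\cE_p(x_s)\Bigr)^{1/2}\Bigr|\leq2\sqrt{c\,\cE(p)}.
\end{equation}

The next inequality has the same form as Ozawa's characterization of property (T) in \cite{oz}.

\begin{lemma}\label{gap}
For every $x\in M$ we have $\cE(x)\lesssim\|\cL x\|^2+\tau\bigl(Z(xx^*+x^*x)\bigr)$.
\end{lemma}

\begin{proof}
Let $s^2=\tau(Z(xx^*+x^*x))$, and write $\approx$ for equality up to $O(s)$ in $2$-norm. In this proof unitaries act by conjugation, so that $(u-1)x$ means $uxu^*-x$. Then $gx\approx g'x$ for each pair in \eqref{pairs}. Let $E_I$ be the conditional expectation which applies $\h$ to the legs in $I$. Put
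\[
d=(u-1)x,\qquad m=E_3d=E_4(v-1)x,
\]
so that $\|m\|\leq\|d\|=\cE(x)^{1/2}$.

Apply $E_4$ to $(uv-1)x=d+u(v-1)x$. The first pair and the invariance of $\h$ give $m\approx d+um$. Hence
\begin{equation}\label{g1}
\|d\|\leq2\|m\|+O(s).
\end{equation}
The second pair gives $E_{13}wux\approx E(UxU^*)=E_{13}wx$. Thus $m\approx-E_{13}(w-1)d$. Taking the scalar product with $m$, which is trivial in legs $1$ and $3$, we find
\begin{equation}\label{g2}
\|m\|^2\leq\|(w-1)m\|\,\|d\|+O(s\|d\|).
\end{equation}
Finally, $E_4$ commutes with $w$, so by the last two pairs
\[
\begin{split}
\|(w-1)m\|^2&\leq\|(w-1)(v-1)x\|^2=\is{(v-1)x}{(2-w-w^*)(v-1)x}\\
&=\is{(2-v-v^*)x}{(2-w-w^*)x}+O(s\|d\|)=4\|\cL x\|^2+O(s\|d\|).
\end{split}
\]
The last equality holds because $v$ and $w$ occupy disjoint numbered legs. Together with \eqref{g1} and \eqref{g2} this gives $\|d\|^2\lesssim\|d\|\bigl(\|\cL x\|+\sqrt{s\|d\|}+s\bigr)+s^2$. Hence $\|d\|\lesssim\|\cL x\|+s$.
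\end{proof}

\begin{lemma}\label{smooth}
For $x\in M$ and $T>0$ we have
\[
\|x-J_Tx\|^2+T^2\cE(J_Tx)\lesssim\cE(x)+T^2\tau\bigl(J_T(Z)(xx^*+x^*x)\bigr).
\]
\end{lemma}

\begin{proof}
Put $y=J_Tx$, so that $x-y=T\cL y$. Let $\omega$ be the last term on the right hand side. Lemma \ref{gap} and the Kadison--Schwarz inequality give $T^2\cE(y)\lesssim\|x-y\|^2+\omega$. On the other hand,
\[
\|x-y\|^2=T\is{x-y}{\cL y}\leq T\,|\is{x}{\cL y}|\leq\tfrac12\bigl(\cE(x)\,T^2\cE(y)\bigr)^{1/2}.
\]
The two estimates imply the claim.
\end{proof}

\begin{lemma}\label{round}
Distinct bicharacters satisfy $\|\chi-\chi'\|\gtrsim1$. In particular there are finitely many of them, and the set of classical unitaries is closed. If $G_\chi\in M$ are positive and $\sum G_\chi=\I$, then
\[
\dist(U)^2\lesssim\sum_\chi\|(U-\chi)G_\chi^{1/2}\|^2.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{gap} to $\mathrm{diag}(\chi,\chi')\in N\tens M_2(\CC)$ and $x=e_{12}$. Here $Z=0$ and $\cL x=\frac12\|\chi-\chi'\|^2x$, so $\|\chi-\chi'\|^2\lesssim\|\chi-\chi'\|^4$. This proves the separation. It implies $\|\sum\chi\tens(p_\chi-p'_\chi)\|^2\gtrsim\sum\|p_\chi-p'_\chi\|^2$ for two classical unitaries, which gives closedness.

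Let $\eta$ be the sum in the statement. By traciality $\|G_\chi^{1/2}(U-\chi)\|=\|(U-\chi)G_\chi^{1/2}\|$, so
\[
\tau\Bigl(\I-\sum G_\chi^2\Bigr)=\sum_{\chi\neq\chi'}\tau(G_\chi G_{\chi'})\lesssim\sum_{\chi,\chi'}\|G_\chi^{1/2}(\chi-\chi')G_{\chi'}^{1/2}\|^2\leq4\eta.
\]
We now use de la Salle's theorem \cite{dls}: if finitely many positive $G_\chi\in M$ have sum $\I$ and $\tau(\I-\sum G_\chi^2)<\eta'$, then there are projections $p_\chi\in M$ with sum $\I$ such that $\sum\|G_\chi-p_\chi\|^2<9\eta'$. For these projections,
\[
\Bigl\|U-\sum\chi\tens p_\chi\Bigr\|^2=\sum\|(U-\chi)p_\chi\|^2\leq2\eta+8\sum\|G_\chi-p_\chi\|^2.\qedhere
\]
\end{proof}

Differences of resolvents were used to orthogonalize almost invariant projections by Alekseev, Liu and Thom \cite[Section 3]{alt}. We use them in the following form. The proof is the usual perturbation argument for the QR decomposition (cf.~\cite{stew}).

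\begin{lemma}\label{gs}
Let $y_1,\dots,y_n\in M$ and $R_i=(\I+\sum_{j\leq i}y_jy_j^*)^{-1}$, with $R_0=\I$. Then
\[
\cE(R_n)+\sum_{i=1}^n\cE(R_{i-1}-R_i)\leq4\sum_{i=1}^n\cE(y_i).
\]
\end{lemma}

\begin{proof}
We work in $M_{n+1}(N\tens M)$ with the unnormalized matrix trace and indices $0,\dots,n$. For $s\in[0,1]$ put
\[
H=\sum_je_{0j}\tens(Uy_jU^*-y_j),\qquad X(s)=\I+\sum_je_{0j}\tens y_j+sH.
\]
Then $X$ is invertible and $X'=HX$. Let $F_i(s)$ be the range projection of $X(s)(e_{11}+\dots+e_{ii})$, with $F_0=0$ and $F_{n+1}=\I$. For $i\leq n$ the $(0,0)$ entry of $F_i$ is $\I-R_i$ at $s=0$, and $U(\I-R_i)U^*$ at $s=1$. Differentiation gives
\[
F_i'=(\I-F_i)HF_i+F_iH^*(\I-F_i).
\]
Put $P_i=F_i-F_{i-1}$, $H_-=\sum_{j>i}P_jHP_i$ and $\Omega=H_--H_-^*$. Then $P_i'=[\Omega,P_i]$, so $\sum_i\|P_i'\|^2=4\|H_-\|^2\leq4\|H\|^2$. Integrate over $s$ and take the $(0,0)$ entries.
\end{proof}

\section{Covers by almost invariant projections}

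We want to split $M$ into almost invariant pieces on which $U$ is nearly scalar. As in Kun's expander decomposition \cite{kun} (see \cite{alt} for its operator algebraic counterpart), we remove the simplest pieces first. Kun measures simplicity by cardinality, which has no analogue in a general von Neumann algebra. We use instead the length of a tuple of operators that cannot be made nearly scalar.

A tuple $z=(z_1,\dots,z_k)$ of self-adjoint elements is \emph{contractive} if $\sum z_j^2\leq\I$. We write $\|z\|^2=\sum\|z_j\|^2$, and for a projection $p$ we put
\[
\Var_p(z)=\min_{c\in\RR^k}\|pzp-cp\|^2.
\]
Suppose $z$ is contractive. Then the minimizing $c$ has length at most $1$, we have $\Var_p(z)\leq\tau(p)$, and $p\mapsto\Var_p(z)^{1/2}$ is $4$-Lipschitz. So $\ell_z(p)=\tau(p)-\Var_p(z)$ is non-negative and
\begin{equation}\label{lip}
|\ell_z(p)-\ell_z(q)|\lesssim\|p-q\|\bigl(\|p\|+\|q\|\bigr).
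\end{equation}
We shall also use the inequality $|\tau(p)-\tau(q)|\leq\|p-q\|^2$ for projections.

A \emph{cover} of a projection $f$ is a finite family $D=(w_s,p_s)$ of positive weights and projections with $\sum w_sp_s\leq f$. Its \emph{mass}, \emph{energy} and \emph{score} are, respectively,
\[
\sum w_s\tau(p_s),\qquad\cE(D)=\sum w_s\cE(p_s),\qquad\sigma_z(D)=\sum w_s\ell_z(p_s).
\]
Let $\beta\in(0,\frac14]$ be a small universal constant, fixed in the next proof. A non-zero projection $p$ is \emph{$k$-obstructed} if there is a contractive $k$-tuple $z$ such that $\sigma_z(D)\leq\tau(p)/2$ whenever $D$ is a cover of a projection $f$ with
\[
\|f-p\|^2\leq\beta\tau(p)\quad\text{and}\quad\cE(D)\leq\beta\tau(p).
\]
Given $Y\in M$ with $Y\geq Z$, a non-zero projection $p$ is \emph{$\alpha$-good} if $\cE(p)+\tau(Yp)\leq\alpha\tau(p)$. A $\beta$-good projection covers itself, so it is never $0$-obstructed.

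\begin{lemma}\label{descent}
For every $\eps>0$ there is $\alpha>0$, depending only on $\eps$, with the following property. Let $k\geq0$, and let $f$ be an $\alpha$-good projection none of whose $\eps$-good subprojections is $k$-obstructed. Then for each contractive $(k+1)$-tuple $z$ there is a cover $D$ of $f$ with $\cE(D)\leq\eps\tau(f)$ and $\sigma_z(D)\geq(1-\eps)\tau(f)$.
\end{lemma}

\begin{proof}
Suppose this fails for some $\eps$. Take a sequence of counterexamples with $\alpha\to0$, normalized by $\tau(f)=1$. All the data, including $A$, $B$, $M$ and $k$, may vary along the sequence. We suppress the index and take limits along a free ultrafilter. An element or a cover is called \emph{invariant} if its energy tends to $0$.

We make two preliminary remarks. First, by (C2), a bounded invariant self-adjoint element of an invariant corner of bounded trace has an invariant spectral cut in any fixed interval. It is therefore within any fixed operator norm distance of a linear combination of boundedly many invariant projections of that corner.

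Second, an invariant cover $(w_s,p_s)$ of $f$ can be enlarged to an invariant cover of mass $\tau(f)-o(1)$. Indeed, $r=f-\sum w_sp_s$ is invariant by \eqref{leib}. Add the invariant projections $1_{\{r>\theta_j\}}$, with $\theta_j\in[\frac jm,\frac{j+1}m]$ for $1\leq j<m$, each with weight $\frac1m$. Their weighted sum lies between $r-\frac2mf$ and $r$. Now let $m\to\infty$ slowly.

\emph{Step 1: an optimal cover.} By a diagonal argument some invariant cover $(w_s,p_s)$ of $f$ maximizes the limit of the score. Call the maximum $\sigma^*$. Then $\sigma^*\leq1-\eps$, and we may assume that the mass tends to $1$.

Pass to $\tilde M=\bigoplus_sM$ with the trace $\bigoplus w_s\tau$, the unitary $\bigoplus U$ and the element $\bigoplus Y$, keeping the symbols $\tau,\cE,Y$. Put
\[
p=\bigoplus p_s,\qquad\zeta=\bigoplus(p_szp_s-c_sp_s),
\]
where $c_s$ attains $\Var_{p_s}(z)$. Then $\cE(p)+\tau(Yp)\to0$, $\sum\zeta_j^2\leq4p$ and $\|\zeta\|^2\to1-\sigma^*\geq\eps$. For a non-zero projection $q\leq p$ define
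\[
g(q)=\|\zeta q\|^2-\Var_q(\zeta)=\sum_j\Bigl(\|(\I-q)\zeta_jq\|^2+\frac{\tau(q\zeta_j)^2}{\tau(q)}\Bigr).
\]
We claim that
\begin{equation}\label{stable}
\sum_lw'_l\,g(q_l)\to0\quad\text{for every invariant cover $(w'_l,q_l)$ of $p$.}
\end{equation}
To see this, enlarge the cover so that its mass tends to $1$. The components of the $q_l$ in the summands of $\tilde M$, with weights $w_sw'_l$, form an invariant cover of $f$ in $M$. Its score is at least
\[
\sum w'_l\bigl(\tau(q_l)-\Var_{q_l}(\zeta)\bigr)\geq1-\|\zeta\|^2+\sum w'_lg(q_l)-o(1).
\]
So \eqref{stable} follows from the maximality of $\sigma^*$.

\emph{Step 2: the tuple $\zeta$ is invariant.} By \eqref{stable}, $\|[q,\zeta]\|\to0$ for every invariant projection $q\leq p$. By the first remark,
\begin{equation}\label{central}
\|[x,\zeta]\|\to0\quad\text{for every bounded invariant self-adjoint $x\in p\tilde Mp$.}
\end{equation}
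Let $(a_i)$ be the tuple \eqref{tuple} of $U_p$, and let $X=\sum\pm a_i$ with independent random signs. By \eqref{tuple} and \eqref{corner},
\[
\EE\|[X,\zeta]\|^2=\sum_j\cE_p(\zeta_j),\qquad\EE\,\cE_p(X)\leq9\delta(U_p)^2\to0,\qquad\EE\,\tau(X^4)\leq3.
\]
Fix $c>0$ and let $X_c=\max(-c,\min(X,c))$. Then $\EE\,\cE_p(X_c)\to0$ by (C1). Also $\EE\|[X_c,\zeta]\|^2\to0$. Otherwise this bounded random variable would stay away from $0$ with probability bounded below, and by \eqref{compare} some choice of signs would contradict \eqref{central}. Since $\EE\|[X-X_c,\zeta]\|^2\leq16\,\EE\|X-X_c\|^2\leq48/c^2$ and $c$ is arbitrary, we conclude from \eqref{compare} that $\sum_j\cE(\zeta_j)\to0$.

\emph{Step 3: removing one coordinate.} By \eqref{stable}, $\tau(q\zeta_{k+1})\to0$ for every invariant projection $q\leq p$. As $\zeta_{k+1}$ is itself bounded and invariant, the first remark gives $\|\zeta_{k+1}\|\to0$. So $y=\sum_{j\leq k}\zeta_j^2$ satisfies $\lim\tau(y)\geq\eps$, and $y$ is bounded and invariant by \eqref{leib}. Hence there are a number $b>0$ and an invariant spectral projection $e\leq p$ of $y$ with
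\[
\lim\tau(e)>0,\qquad(1-\beta)be\leq ye\leq be.
\]
The $k$-tuple $\zeta'=b^{-1/2}(e\zeta_je)_{j\leq k}$ is contractive, and $\ell_{\zeta'}(q)\leq\beta\tau(q)+g(q)/b$ for $q\leq e$. Applying \eqref{stable} with the weights divided by $4$, we get
\begin{equation}\label{low}
\sum w'_l\,\ell_{\zeta'}(q_l)\leq(4\beta+o(1))\tau(e)\quad\text{whenever}\quad\sum w'_lq_l\leq4e,\quad\sum w'_l\cE(q_l)\to0.
\end{equation}

\emph{Step 4: the contradiction.} Write $e=\bigoplus e_s$. Since $\cE(e)+\tau(Ye)\to0$, the summands which are not $\eps$-good contribute $o(1)$ to $\tau(e)$. The other summands are subprojections of $f$, so they are not $k$-obstructed. Apply this to the components of $\zeta'$ and collect the resulting covers. We obtain a projection $f'\in\tilde M$ and a cover $D'=(w'_l,f_l)$ of $f'$ with
\[
\|f'-e\|^2\leq(\beta+o(1))\tau(e),\qquad\cE(D')\leq\beta\tau(e),\qquad\sigma_{\zeta'}(D')\geq(\tfrac12-o(1))\tau(e).
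\]
Put $x_l=ef_le$. Then $\sum w'_lx_l\leq e$ and $\sum w'_l\|x_l-f_l\|^2\leq2\tau((\I-e)f')\lesssim\beta\tau(e)$. By \eqref{compare} it follows that $\sum w'_l\cE_e(x_l)\lesssim\beta\tau(e)$.

Choose $T\to\infty$ so slowly that $T\delta(U_e)\to0$, and let $x'_l=J_Tx_l$, with $J_T$ built from $U_e$. Then $x'_l\geq0$ and $\sum w'_lx'_l\leq e$. Summing Lemma \ref{smooth} over $l$ gives
\[
\sum w'_l\bigl(\|x'_l-x_l\|^2+T^2\cE_e(x'_l)\bigr)\lesssim\beta\tau(e).
\]
Let $q_l=1_{\{x'_l>\theta_l\}}$, with $\theta_l\in[\frac14,\frac34]$ given by (C2). Then $\sum w'_lq_l\leq4e$, and $\sum w'_l\cE(q_l)\to0$ by the Cauchy--Schwarz inequality and \eqref{compare}. By (C3), $\sum w'_l\|q_l-f_l\|^2\lesssim\beta\tau(e)$. Now \eqref{lip} yields
\[
\sum w'_l\,\ell_{\zeta'}(q_l)\geq\bigl(\tfrac12-O(\sqrt\beta)-o(1)\bigr)\tau(e).
\]
This contradicts \eqref{low} if the universal constant $\beta$ is small enough.
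\end{proof}

\begin{proposition}\label{cover}
For every sufficiently small $\eps>0$ there is $\delta_0>0$, depending only on $\eps$, with the following property. If $\tau(\I)=1$ and $\delta(U)\leq\delta_0$, then $\I$ has a cover $D$ with $\cE(D)\leq\eps$ and $\sigma_a(D)\geq1-\sqrt\eps$, where $a$ is the tuple \eqref{tuple}.
\end{proposition}

\begin{proof}
Put $K=1/\eps$ and $\kappa=\eps^{1/4}$, and take $\alpha$ from Lemma \ref{descent}. Choose $T\geq1$, and then $\delta_0$, so that
\begin{equation}\label{choice}
\kappa^{-1}\sqrt{K/T}\leq c_0\alpha,\qquad T^2\delta_0^2\leq c_0\alpha\eps,
\end{equation}
where $c_0$ is a small universal constant. Goodness will refer to $Y=Z+T^2J_T(Z)$, for which $\tau(Y)\lesssim c_0\alpha\eps$.

\emph{Step 1: a greedy selection.} We choose projections $p_i,q_i$ by transfinite recursion. Suppose that $\Sigma_i=\sum_{j<i}q_j\in L^1(M)$. Call a projection $p$ \emph{available} at stage $i$ if it is $\eps$-good, is $k$-obstructed for some $k\leq k_0$, and satisfies
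\[
K\tau(\Sigma_ip)\leq\kappa\tau(p).
\]
If there is no available projection, stop. Otherwise choose an available $p_i$ with the least possible $k$, say $k=k(i)$. Note that $k(i)\geq1$. By Lemma \ref{smooth}, (C2) and (C3), some spectral projection $q_i$ of $J_Tp_i$ satisfies
\begin{equation}\label{qi}
\|q_i-p_i\|^2\lesssim\eps\tau(p_i),\qquad\cE(q_i)\lesssim\tau(p_i)/T.
\end{equation}
In particular $\|q_i-p_i\|_1\lesssim\sqrt\eps\,\tau(p_i)$.

For $c>0$ put $R_i^c=(\I+c\Sigma_i)^{-1}$ and $G_i^c=R_i^c-R_{i+1}^c\geq0$. Normality gives $\sum_{j<i}G^c_j=\I-R_i^c$, also at limit ordinals. From $R_i^c\geq\I-c\Sigma_i$ and $R_{i+1}^c\leq(\I+cq_i)^{-1}$ we obtain
\begin{equation}\label{trace}
\tau(G_i^c)\geq\tau(q_iG_i^c)\geq\Bigl(1-O\bigl(c\kappa/K+\sqrt\eps+1/c\bigr)\Bigr)\tau(q_i).
\end{equation}
For $c=\sqrt K$ the error is $O(\sqrt\eps)$, so all sums $\sum_{j<i}\tau(q_j)$ are at most $2$. The recursion is therefore well defined and stops at a countable ordinal, which we denote by $\infty$. Put $m=\sum\tau(q_i)$, $R_i=R_i^K$ and $G_i=G_i^K$. Since $R_\infty\leq R_\infty^{\sqrt K}$,
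\begin{equation}\label{mass}
\sum\tau(G_i)=\tau(\I-R_\infty)\geq\sum\tau\bigl(G_i^{\sqrt K}\bigr)\geq(1-O(\sqrt\eps))m.
\end{equation}

\emph{Step 2: orthogonalization.} The resolvent identity $G_i=KR_iq_iR_{i+1}$ shows that $\tau(G_i)\leq\tau(\supp G_i)\leq\tau(q_i)$. With \eqref{trace} for $c=K$ this gives
\[
\|G_i-q_i\|^2\leq2\bigl(\tau(q_i)-\tau(q_iG_i)\bigr)\lesssim\kappa\tau(q_i).
\]
Apply Lemma \ref{gs} to finite subfamilies of $(\sqrt Kq_i)$. As the subfamily increases, the partial sums converge in $L^1$, so their resolvents converge in $L^2$. By Fatou's lemma and \eqref{qi},
\begin{equation}\label{energy}
\cE(R_\infty)+\sum\cE(G_i)\lesssim Km/T.
\end{equation}

Let $f_i=1_{\{G_i>\theta_i\}}$, with $\theta_i\in[1-\frac\kappa2,1-\frac\kappa4]$ given by (C2). Functional calculus gives $\|f_i-G_i\|^2\leq\frac4\kappa\bigl(\tau(\supp G_i)-\tau(G_i)\bigr)$. By \eqref{mass} these quantities sum to $O(\sqrt\eps\,m/\kappa)=O(\kappa m)$. Using \eqref{choice}, \eqref{energy} and $\sum f_i\leq2\sum G_i\leq2\I$, we arrive at
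\begin{equation}\label{fi}
\sum\|f_i-p_i\|^2\lesssim\kappa m,\qquad\sum\cE(f_i)\lesssim c_0\alpha m,\qquad\sum\tau(Yf_i)\lesssim c_0\alpha\eps.
\end{equation}
Moreover, every projection $p\leq f_i$ satisfies $p\leq(1+\kappa)G_i\leq(1+\kappa)R_i$. This implies $\tau(R_i^{-1}p)\leq(1+\kappa)\tau(p)$; if $\Sigma_i$ is unbounded, truncate it first. In other words,
\begin{equation}\label{avail}
K\tau(\Sigma_ip)\leq\kappa\tau(p)\qquad\text{for all projections }p\leq f_i.
\end{equation}

\emph{Step 3: little was selected.} Suppose $m\geq\eps$. Since $\sum\tau(p_i)\geq m/2$, and $\kappa$ and $c_0$ are small, \eqref{fi} yields an index $i$ such that $\|f_i-p_i\|^2\leq\beta\tau(p_i)$ and $f_i$ is $\alpha$-good. By \eqref{avail} and the minimality of $k(i)$, no $\eps$-good subprojection of $f_i$ is $(k(i)-1)$-obstructed. Apply Lemma \ref{descent} to the tuple which obstructs $p_i$. We get a cover of $f_i$ with energy at most $\eps\tau(f_i)\leq\beta\tau(p_i)$ and score at least $(1-\eps)\tau(f_i)>\tau(p_i)/2$. This is a contradiction, so $m<\eps$.

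Finally let $f=1_{\{R_\infty>\theta\}}$, with $\theta\in[1-\frac\kappa2,1-\frac\kappa4]$ given by (C2). Then $\tau(\I-f)\leq4m/\kappa\leq4\eps^{3/4}$, and $f$ is $\alpha$-good by \eqref{choice} and \eqref{energy}. As in \eqref{avail}, every projection $p\leq f$ satisfies $K\tau(\Sigma_\infty p)\leq\kappa\tau(p)$. The recursion has stopped, so no $\eps$-good subprojection of $f$ is $k_0$-obstructed. Lemma \ref{descent} applied to $(a,0)$ gives the required cover.
\end{proof}

\section{Stability results}

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. Let $A,B$ be finite quantum groups, let $M$ be a von Neumann algebra with a faithful normal finite trace, and let $U\in A\tens B\tens M$ be unitary. Then there are projections $p_\chi\in M$ with sum $\I$, indexed by the bicharacters in $A\tens B$, such that
\[
\Bigl\|U-\sum_\chi\chi\tens p_\chi\Bigr\|\leq C\,\delta(U).
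\]
\end{theorem}

\begin{proof}
We first show that for each $\gamma>0$ there is $C'_\gamma$, depending only on $\gamma$, such that
\begin{equation}\label{qual}
\dist(U)^2\leq\gamma\,\tau(\I)+C'_\gamma\,\delta(U)^2.
\end{equation}
Since $\dist(U)^2\leq4\tau(\I)$, it is enough to show that $\dist(U)\to0$ uniformly as $\delta(U)\to0$, assuming $\tau(\I)=1$.

Take a cover $(w_s,p_s)$ from Proposition \ref{cover}. Let $V_s\tens p_s$ be the orthogonal projection of $Up_s$ onto $N\tens p_s$. Then $V_s$ is a contraction and
\[
(1-\|V_s\|^2)\tau(p_s)=\|Up_s-V_s\tens p_s\|^2=\Var_{p_s}(a)+\tfrac12\cE(p_s).
\]
Choose a unitary $V'_s\in N$ with $V_s=V'_s|V_s|$. Then $\|V'_s-V_s\|^2\leq1-\|V_s\|^2$, so $\sum w_s\|(U-V'_s)p_s\|^2\lesssim\sqrt\eps$. By \eqref{corner},
\[
\sum w_s\tau(p_s)\delta(V'_s)^2\lesssim\sqrt\eps+\delta(U)^2.
\]
For any $\eps'>0$, Proposition \ref{scalar} now gives bicharacters $\chi_s$ with
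\[
\sum w_s\|(U-\chi_s)p_s\|^2\lesssim\eps'+(1+C_{\eps'})\bigl(\sqrt\eps+\delta(U)^2\bigr).
\]
Put $G_\chi=\sum_{\chi_s=\chi}w_sp_s$, and add to $G_{\I}$ the remainder $\I-\sum w_sp_s$, whose trace is at most $\sqrt\eps$. By Lemma \ref{round} the same bound holds for $\dist(U)^2$. Choosing $\eps'$, $\eps$ and $\delta_0$ in this order proves \eqref{qual}.

We now upgrade \eqref{qual} to a linear bound, by a self-improvement step in the spirit of \cite{jnvwy}. Write $\eta=\dist(U)^2$ and $\delta=\delta(U)$. If $\delta=0$, then $U$ is classical by \eqref{qual} and Lemma \ref{round}. So we may assume $\eta\geq\delta^2>0$. Choose a classical $U_0=\sum\chi\tens p_\chi$ with $\|U-U_0\|^2\leq2\eta$.

The unitary $\mathrm{diag}(U,U_0)\in N\tens M_2(M)$ has defect $\delta$ for the unnormalized matrix trace, and its map $J_T$ preserves $e_{12}\tens M$. Apply Lemma \ref{smooth} to $e_{12}\tens\I$ with $T^2=\eta/\delta^2$. We obtain a contraction $x\in M$ with
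\[
\|\I-x\|^2\lesssim\eta,\qquad\|Ux-xU_0\|^2\lesssim\delta^2.
\]
Then $y=xx^*$ satisfies $\|\I-y\|^2\lesssim\eta$ and $\cE(y)\lesssim\delta^2$. By (C2) there is $\theta\in[\frac14,\frac34]$ such that $r=1_{\{\I-y>\theta\}}$ satisfies
\[
\tau(r)\lesssim\eta,\qquad\cE(r)\lesssim\delta\sqrt\eta.
\]
Put $v=(\I-r)\max(y,\frac14)^{-1/2}x$. Then $vv^*=\I-r$, and by (C1) and the Leibniz rule
\[
\sum_\chi\|(U-\chi)vp_\chi\|^2=\|Uv-vU_0\|^2\lesssim\delta\sqrt\eta.
\]

It remains to treat the corner $rMr$. By \eqref{corner}, $\delta(U_r)^2\lesssim\delta\sqrt\eta$. So \eqref{qual} gives projections $p'_\chi$ with sum $r$ such that
\[
\sum_\chi\|(U-\chi)p'_\chi\|^2=\Bigl\|Ur-\sum\chi\tens p'_\chi\Bigr\|^2\lesssim\gamma\eta+(1+C'_\gamma)\,\delta\sqrt\eta.
\]
Lemma \ref{round}, applied to $G_\chi=vp_\chi v^*+p'_\chi$, yields $\eta\lesssim\gamma\eta+(1+C'_\gamma)\delta\sqrt\eta$. Fixing a small universal $\gamma$, we conclude that $\sqrt\eta\lesssim\delta$.
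\end{proof}

Since $\delta(U)\leq6\dist(U)$, the estimate is optimal for every $U$, up to the value of $C$. The proof does not give a numerical value of $C$, because Lemma \ref{descent} uses a compactness argument.

We now pass to quantum families of maps, with $\tau(\I)=1$. For a linear map $\Theta$ from $A$ to a tracial algebra, define
\[
\|\Theta\|_\HS^2=\frac1{\dim A}\sum_k\|\Theta(\xi_k)\|^2,
\]
where $(\xi_k)$ is an orthonormal basis of $A$. For a unital $*$-homomorphism $\alpha\colon A\to B\tens M$ put
\[
\Theta_\alpha(a)=(\Delta\tens\id)\alpha(a)-\sum\alpha(a_{(1)})_1\,\alpha(a_{(2)})_2\in B\tens B\tens M,
\]
where $\Delta(a)=\sum a_{(1)}\tens a_{(2)}$. The condition $\Theta_\alpha=0$ defines a quantum family of homomorphisms (\cite{bk,chir}).

\begin{theorem}\label{families}
For every unital $*$-homomorphism $\alpha\colon A\to B\tens M$ there are projections $p_\ph\in M$ with sum $\I$, indexed by the Hopf $*$-algebra homomorphisms $\ph\colon A\to B$, such that $\alpha_0=\sum_\ph\ph(\cdot)\tens p_\ph$ satisfies
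\[
\|\alpha-\alpha_0\|_\HS\lesssim\|\Theta_\alpha\|_\HS.
\]
If $B=A$ and $(\h\tens\id)\alpha=\h(\cdot)\I$, then the sum can be taken over Hopf $*$-algebra automorphisms only.
\end{theorem}

\begin{proof}
Let $A^*$ be the dual Hopf $*$-algebra. Let $W=\sum e^\pi_{ij}\tens u^\pi_{ij}\in A^*\tens A$ be the multiplicative unitary, where the matrix units $e^\pi_{ij}$ form the basis dual to $(u^\pi_{ij})$. The bicharacters in $A^*\tens B$ are exactly the elements $(\id\tens\ph)W$ with $\ph$ a Hopf $*$-algebra homomorphism (\cite{mrw}). The $e^\pi_{ij}$ are orthogonal with $\|e^\pi_{ij}\|^2=n_\pi/\dim A$, and the $\sqrt{n_\pi}\,u^\pi_{ij}$ are orthonormal. So $\|(\id\tens\Theta)W\|=\|\Theta\|_\HS$ for every linear $\Theta$.

The unitary $U=(\id\tens\alpha)W$ satisfies the first bicharacter relation exactly, and its error in the second is $(\id\tens\Theta_\alpha)W$. Thus $\delta(U)=\|\Theta_\alpha\|_\HS$, and the first claim follows from Theorem \ref{main}.

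For the second claim, regard $\alpha$ and $\alpha_0$ as elements of $\mathrm{End}(A)\tens M$. Then $\|\cdot\|_\HS$ is the normalized $2$-norm. Invariance of $\h$ makes $\alpha$ an isometry, hence a unitary. If $\ph$ is not bijective, its range is a proper Hopf subalgebra, so by \cite{nz} it has dimension at most $\frac12\dim A$. Let $\Pi_\ph$ be the projection onto the orthogonal complement of this range, and let $P=\sum\Pi_\ph\tens p_\ph$, summed over the non-bijective $\ph$. Then $P\alpha_0=0$, so
\[
\tfrac12\sum_{\ph\text{ not bijective}}\tau(p_\ph)\leq\|P\|^2=\|P(\alpha-\alpha_0)\|^2\leq\|\alpha-\alpha_0\|_\HS^2.
\]
Every $\ph$ has $\|\ph\|_\HS=1$. Replacing the non-bijective ones by the identity therefore changes $\alpha_0$ by $O(\|\alpha-\alpha_0\|_\HS)$.
\end{proof}

The main result of \cite{ksw} corresponds to defect zero. The quantum automorphism group of $A$ is of Kac type, so its Haar state is a trace, faithful on its Hopf $*$-algebra, and we may take for $M$ the associated von Neumann algebra. By \cite[Theorem 3.2]{ksw} the action defines a unitary with $\delta=0$. Theorem \ref{main} then says that this unitary is classical.

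For ordinary groups we obtain quantum soundness of the homomorphism test. The case $M=\CC$ of the following corollary is the classical result of \cite{blr,bclr}. The case $G=\mathbb{Z}_2^n$, $H=\mathbb{Z}_2$ is the tracial form of the linearity test with entangled provers (cf.~\cite{iv}). We know of no earlier result for general $M$ with a constant independent of both groups.

\begin{corollary}
Let $G,H$ be finite groups and let $(M,\tau)$ be a tracial von Neumann algebra with $\tau(\I)=1$. For each $g\in G$ let $(P_g^x)_{x\in H}$ be projections in $M$ with sum $\I$, and suppose that
\[
\frac1{|G|^2}\sum_{g,g'\in G}\ \sum_{x,y\in H}\operatorname{Re}\tau\bigl(P_{gg'}^{xy}P_g^xP_{g'}^y\bigr)\geq1-\eps.
\]
Then there are projections $p_f\in M$ with sum $\I$, indexed by the homomorphisms $f\colon G\to H$, such that
\[
\frac1{|G|}\sum_{g\in G}\sum_f\tau\bigl(p_fP_g^{f(g)}\bigr)\geq1-O(\eps).
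\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $U=\sum_{g,x}\lambda_x\tens1_{\{g\}}\tens P_g^x\in\cst(H)\tens\mathrm{C}(G)\tens M$, where $\lambda_x$ are the canonical unitaries. The hypothesis says that $\delta(U)^2\leq2\eps$. The bicharacters are the elements $\chi_f=\sum_g\lambda_{f(g)}\tens1_{\{g\}}$, and the left hand side of the conclusion equals $1-\frac12\|U-\sum_f\chi_f\tens p_f\|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alt} V.~Alekseev, J.~Liu, A.~Thom, Spectral gap, internality of relative commutants, and non-hyperlinear groups, arXiv:2609.37761.

\bibitem{bclr} M.~Ben-Or, D.~Coppersmith, M.~Luby, R.~Rubinfeld, Non-abelian homomorphism testing, and distributions close to their self-convolutions, \emph{Random Structures Algorithms} \textbf{32} (2008).

\bibitem{bhss} J.~Bhowmick, A.~Skalski, P.M.~So\l{}tan, Quantum group of automorphisms of a finite quantum group, arXiv:1406.0862.

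\bibitem{blr} M.~Blum, M.~Luby, R.~Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} \textbf{47} (1993).

\bibitem{bghp} M.~Brannan, D.~Gromada, R.~Hern\'andez Palomares, N.~Priebe, Complex Hadamard matrices -- quantum symmetries, equivalence and non-local games, arXiv:2608.14858.

\bibitem{bms} M.~Brannan, J.~Matsuda, E.~S\'eguin, Representation stability for compact and discrete quantum groups, arXiv:2608.26362.

\bibitem{bk} M.~Budzi\'nski, P.~Kasprzak, Quantum families of quantum group homomorphisms, arXiv:1506.03921.

\bibitem{chir} A.~Chirvasitu, Quantum Hopf rigidity in symmetric monoidal categories, arXiv:2609.01541.

\bibitem{connes} A.~Connes, Classification of injective factors, \emph{Ann. of Math.} \textbf{104} (1976).

\bibitem{dot} M.~De Chiffre, N.~Ozawa, A.~Thom, Operator algebraic approach to inverse and stability theorems for amenable groups, \emph{Mathematika} \textbf{65} (2019).

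\bibitem{fk} N.~Filonov, I.~Kachkovskiy, A Hilbert--Schmidt analog of Huaxin Lin's theorem, arXiv:1008.4002.

\bibitem{four} J.J.F.~Fournier, Sharpness in Young's inequality for convolution, \emph{Pacific J. Math.} \textbf{72} (1977).

\bibitem{gh} W.T.~Gowers, O.~Hatami, Inverse and stability theorems for approximate representations of finite groups, \emph{Sb. Math.} \textbf{208} (2017).

\bibitem{iv} T.~Ito, T.~Vidick, A multi-prover interactive proof for NEXP sound against entangled provers, \emph{Proc. FOCS} (2012).

\bibitem{qfa} A.~Jaffe, C.~Jiang, Z.~Liu, Y.~Ren, J.~Wu, Quantum Fourier analysis, \emph{Proc. Natl. Acad. Sci. USA} \textbf{117} (2020).

\bibitem{jnvwy} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, H.~Yuen, Quantum soundness of testing tensor codes, arXiv:2111.08131.

\bibitem{ksw} P.~Kasprzak, P.M.~So\l{}tan, S.L.~Woronowicz, Quantum automorphism groups of finite quantum groups are classical, arXiv:1410.1404.

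\bibitem{kun} G.~Kun, On sofic approximations of property (T) groups, arXiv:1606.04471.

\bibitem{mrw} R.~Meyer, S.~Roy, S.L.~Woronowicz, Homomorphisms of quantum groups, \emph{M\"unster J. Math.} \textbf{5} (2012).

\bibitem{nz} W.D.~Nichols, M.B.~Zoeller, A Hopf algebra freeness theorem, \emph{Amer. J. Math.} \textbf{111} (1989).

\bibitem{oz} N.~Ozawa, Noncommutative real algebraic geometry of Kazhdan's property (T), \emph{J. Inst. Math. Jussieu} \textbf{15} (2016).

\bibitem{dls} M.~de la Salle, Orthogonalization of positive operator valued measures, \emph{C. R. Math. Acad. Sci. Paris} \textbf{360} (2022).

\bibitem{stew} G.W.~Stewart, Perturbation bounds for the QR factorization of a matrix, \emph{SIAM J. Numer. Anal.} \textbf{14} (1977).

\bibitem{vd} A.~Van Daele, The Haar measure on finite quantum groups, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997).

\bibitem{wor} S.L.~Woronowicz, Compact matrix pseudogroups, \emph{Comm. Math. Phys.} \textbf{111} (1987).

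\end{thebibliography}

\end{document}
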